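\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ba}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}

\title{Realizing analytic groups by Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 54H05, 20F34, 54F15}
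\keywords{analytic equivalence relations, fundamental group, Peano continuum, archipelago group}

\begin{document}

\begin{abstract}
We show that every quotient of the archipelago group by an analytic normal subgroup is the fundamental group of a Peano continuum, and that these quotients are exactly the small loop groups of Polish spaces. We also show that the free group over an analytic equivalence relation is realized by homotopy in a Peano continuum unless Shelah's theorem forbids it. This answers a question of Wu.
\end{abstract}

\maketitle

\section{Introduction}

Local connectedness restricts the fundamental group of a compact metric space. Every countable group is the fundamental group of a compact subset of $\RR^4$ \cite{virk2013}. But if the fundamental group of a Peano continuum (a compact, connected, locally connected metric space) is countable, then it is finitely presented \cite{shelah,cc2006,dv}. Shelah's part of this result is a theorem of descriptive set theory, about the homotopy relation $\sim_X$ on the loop space $\Omega X$. In this paper we use descriptive set theory in the opposite direction, to construct Peano continua with prescribed uncountable fundamental groups.

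The difficulty is already visible in the Hawaiian earring $\EE$. Suppose we want to kill the classes $g_n$ of its circles, and nothing outside their normal closure; the quotient is the archipelago group \cite{chm}. Attaching small disks also kills all infinite products of the $g_n$. Attaching large disks gives a non-compact space. If we compactify it and add arcs to restore local connectedness, we create new infinite products, which have to be killed in turn. The archipelago group is nevertheless the fundamental group of a Peano continuum, by Corson's non-constructive isomorphism with the group of the Griffiths space \cite{corson}.

Our main result, Theorem \ref{main}, says that any analytic set of further relations can be imposed as well. \textit{If $N$ is an analytic normal subgroup of $\pi(\EE)$ containing every $g_n$, then there is a Peano continuum $P\supseteq\EE$ such that the inclusion induces an isomorphism $\pi(\EE)/N\cong\pi(P)$.} This characterizes the fundamental groups of Peano continua in which every based loop has arbitrarily small representatives. For example, $\mathcal P(\omega)/\mathcal I$ is the fundamental group of a Peano continuum for every analytic ideal $\mathcal I$ containing the finite sets. It also follows that there are two Peano continua for which $\mathsf{ZFC}$ does not decide whether the fundamental groups are isomorphic.

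The study of the Borel complexity of $\sim_X$ was proposed by Wu \cite{wu}. Building on work of Becker \cite{becker}, Wu showed that the ``free group'' $F(E)$ over any analytic equivalence relation $E$ is bireducible with $\sim_L$ for some compact $L\subseteq\RR^5$, and asked whether $L$ can be locally connected. Our second result, Theorem \ref{free}, gives the exact answer. \textit{It can if and only if $E$ has countably many or perfectly many classes, and then it can be taken in $\RR^4$.} In particular this is possible for every Borel $E$.

We follow \cite{kechris,gao} for descriptive set theory and \cite{wu} for notation. Section 2 collects some tools. Section 3 proves the necessary conditions in the two characterizations, and Sections 4 and 5 prove that they are sufficient. Section 6 gives examples.

\section{Homotopy of loops}

Let $I=[0,1]$, let $\Ca$ and $\Ba$ be the Cantor and Baire spaces, and let $\id$ be equality on $\Ca$. Homotopies of paths fix endpoints, and $\bar\alpha$ is the reverse of $\alpha$. Two paths are \textit{equivalent} if both arise from one path by precomposing with non-decreasing surjections of $I$; we usually do not distinguish them. A family of sets or maps is \textit{null} if for each $\varepsilon>0$ only finitely many members have diameter greater than $\varepsilon$. Changing a path on disjoint intervals by a null family of paths, or of homotopies, gives a path or a homotopy. We use this without comment, as well as the fact that a function with analytic graph is Borel.

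A path is \textit{reduced} if no subpath is a non-constant null-homotopic loop. For the following facts see \cite[Section 3]{cc2006} and \cite{eda2002}; part (iii) is a consequence of shape injectivity \cite{ek}.

\begin{theorem}\label{onedim}
Let $T$ be a one-dimensional compact metric space.

(i) Every path in $T$ becomes reduced after being made constant on suitable disjoint open intervals, on whose closures it is a null-homotopic loop. Homotopic reduced paths are equivalent. A null-homotopic loop is null-homotopic in its own image.

(ii) If $\alpha,\beta$ are reduced and $\alpha(1)=\beta(0)$, then we can write $\alpha=\alpha'\delta$ and $\beta=\bar\delta\beta'$ with $\alpha'\beta'$ reduced.

(iii) The null-homotopic loops form a closed subset of $C(I,T)$. Hence the reduced paths form a Borel set.

(iv) A null-homotopic map $S^1\to T$ has a continuous extension to the disk which is constant on each piece of some partition of the disk into convex hulls of closed subsets of $S^1$.
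\end{theorem}

A \textit{word} is a countable linearly ordered family of letters $g_n^{\pm1}$, $n\geq1$, in which each letter occurs finitely often. Every word spells a loop in $\EE$, and is called reduced if this loop is. The group $\pi(\EE)$ is a Borel subgroup of $\varprojlim F_n$, and the map $\Omega\EE\to\pi(\EE)$ is Borel \cite{mm,wu}. Conversely, from $(w_m)\in\pi(\EE)$ we recover its reduced word, and so a loop, in a Borel way: for each $n$, the list of occurrences of $g_1^{\pm1},\dots,g_n^{\pm1}$ in $w_m$ is eventually constant. Modulo a normal subgroup containing every $g_n$, deleting finitely many letters does not change the class of a word.

We need to reduce paths in spaces that are one-dimensional only after collapsing a closed set.

\begin{lemma}\label{reduction}
Let $\chi:X\to T$ be a continuous map from a metric space to a one-dimensional compact metric space, let $*\in T$, and suppose $\chi$ is injective outside $L=\chi^{-1}(*)$. Let $e:X\to X'$ be a continuous map to a metric space, and $c$ a path in $X$. Suppose that for every loop $\ell$ in $L\cap\im(c)$ the loop $e\ell$ bounds a disk, whose diameter tends to $0$ with that of $\ell$. Then there is a path $c'$ in $\im(c)$, with the same endpoints as $c$, such that $\chi c'$ is reduced and $ec'\simeq ec$.
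\end{lemma}
\begin{proof}
First suppose $\chi c$ is a null-homotopic loop; we find such a $c'$ with $\chi c'$ constant. View $c$ as defined on the upper half of $S^1$, and extend $\chi c$ by a constant over the lower half. If this constant is not $*$, extend $c$ by a constant too. Let $H$ be the extension of $\chi c$ given by Theorem \ref{onedim}(iv).

Consider a piece on which $H\neq*$, or a Hausdorff limit of such pieces. The map $c$ takes a single value on its intersection with $S^1$, and we extend $c$ over it by this value. Two such sets do not cross, so if they meet then they share a point of $S^1$. Thus $c$ is now defined and continuous on a closed set, where $\chi c=H$.

Each component $\Delta$ of the rest of the open disk is convex, and is bounded by points of $S^1$ and chords on which $c$ is constant. We have $H=*$ on $\Delta$, so $c$ maps $\partial\Delta$ into $L$ wherever it is defined. The sets $c(\partial\Delta)$ form a null family. Indeed, if one has diameter greater than $\varepsilon$, then $c$ takes values pairwise at least $\varepsilon/2$ apart at three points of $\partial\Delta\cap S^1$, and by uniform continuity this bounds the area of $\Delta$ from below.

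Hence $ec$ extends continuously over all those $\Delta$ on whose entire boundary $c$ is defined. If $c$ was extended to $S^1$, we take $c'$ constant. Otherwise only the component containing the lower half disk remains, and we let $c'$ be the restriction of $c$ to its upper boundary arc.

In general, apply this on each of the intervals given by Theorem \ref{onedim}(i) for $\chi c$. The resulting paths and homotopies form null families.
\end{proof}

The next lemma uses the topologist's sine curve to destroy unwanted paths, as in \cite{becker,wu}.

\begin{lemma}\label{sine}
Let $Z$ be a compact metric space and $Z_0,Z_1,\dots$ nonempty closed subsets. Then
\[
Z'=\{(z,h)\in Z\times\textstyle\prod_k[-1,1]:\ h_k=\sin(1/d(z,Z_k))\text{ whenever }z\notin Z_k\}
\]
is compact, and the projection $Z'\to Z$ is a homeomorphism over $Z\setminus\bigcup_kZ_k$. If the projection of a path in $Z'$ meets $Z_k$, then it is contained in $Z_k$.
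\end{lemma}
\begin{proof}
The first two assertions are clear. If the last one fails, then on some subinterval $d(z,Z_k)$ tends to $0$ through positive values, so $h_k$ has no limit.
\end{proof}

We say that $P$ is obtained from a compact metric space $L$ by \textit{adding arcs} if $P$ is the union of $L$ and a null sequence of arcs, which have their endpoints in $L$ and are otherwise disjoint from $L$ and from each other. Then $P/L$ is a copy of $\EE$. The following is folklore.

\begin{lemma}\label{arcs}
If $L$ is an infinite compact metric space and $D\subseteq L$ is dense, then a Peano continuum can be obtained from $L$ by adding arcs with endpoints in $D$. If $L\subseteq\RR^4$ and $\dim L\leq2$, this can be done inside $\RR^4$.
\end{lemma}
\begin{proof}
Assume $\diam L\leq1$, and take increasing finite $2^{-n}$-dense sets $D_n\subseteq D$. For each $n\geq0$, join any two points of $D_n$ at distance at most $2^{2-n}$ by a new arc of diameter at most $2^{3-n}$. Any two points of $L$ at distance at most $2^{-n}$ are now joined by a path of diameter $O(2^{-n})$. The arcs can be chosen one at a time in $\RR^4$, since a closed set of dimension at most $2$ is nowhere dense and separates no open ball.
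\end{proof}

\section{Obstruction}

We say that an equivalence relation has \textit{perfectly many} classes if there is a Cantor set of pairwise inequivalent points.

\begin{theorem*}[Shelah \cite{shelah}]
If $P$ is a Peano continuum, then either $\pi(P)$ is finitely generated or $\sim_P$ has perfectly many classes.
\end{theorem*}

Let $E$ be an analytic equivalence relation on $\Ca$. Following \cite{wu}, two finite reduced words over $\Ca$ are $F(E)$-equivalent if they have the same image in the free group on $\Ca/E$. Clearly $E\leq_BF(E)$, and $E\leq_BE'$ implies $F(E)\leq_BF(E')$.

\begin{proposition}\label{necessary}
If $F(E)$ is bireducible with $\sim_P$ for a Peano continuum $P$, then $E$ has countably many or perfectly many classes.
\end{proposition}
\begin{proof}
If $E$ has uncountably many classes, then by Shelah's theorem there is a Cantor set of pairwise $F(E)$-inequivalent words. We may assume that they have the same length and the same exponents. Color each pair by the first position at which their letters are $E$-inequivalent. By Galvin's theorem \cite[19.7]{kechris} there is a homogeneous Cantor set, and its letters in that position form a Cantor set of $E$-inequivalent points.
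\end{proof}

We turn to groups. The following definition is due to Virk \cite{virk2010}.

\begin{definition}
The \textit{small loop group} $\pi^s(X)$ of a pointed space $X$ consists of those elements of $\pi(X)$ that have a representative in every neighborhood of the basepoint.
\end{definition}

\begin{proposition}\label{small}
If $X$ is a pointed Polish space, then $\pi^s(X)\cong\pi(\EE)/N$ for some analytic normal subgroup $N$ containing every $g_n$.
\end{proposition}
\begin{proof}
We define a homomorphism by reading off infinite patterns in a word, an idea found in \cite{zastrow,cc2000}. The set of sequences $(f_k)$ of pairwise homotopic loops in $\Omega X$ with $\diam f_k\leq2^{-k}$ is analytic, so it is the range of a Borel map $c\mapsto(f_{c,k})$ on $\Ca$. Index the generators of $\pi(\EE)$ by finite binary strings.

A \textit{tail} in a reduced word is a convex subword of the form $(g_{c\restriction k}\,g_{c\restriction k+1}\cdots)^{\pm1}$. Every tail lies in a maximal one, distinct maximal tails are disjoint, and there are finitely many of them for each $k$. Replace each maximal tail by $f_{c,k}^{\pm1}$ and delete all other letters. This assigns to each $w\in\pi(\EE)$, in a Borel way, a concatenation $h(w)$ of a null family of loops. Its class is in $\pi^s(X)$, since any finitely many factors can be replaced by smaller ones.

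Cutting a reduced word in two affects at most one maximal tail, and replaces it by a shorter tail with the same $c$. Also $h(w^{-1})$ is the reverse of $h(w)$. By Theorem \ref{onedim}(ii), $w\mapsto[h(w)]$ is a homomorphism. It maps onto $\pi^s(X)$, and its kernel is analytic and contains the generators.
\end{proof}

The condition $g_n\in N$ cannot simply be dropped from the converse proved below. Every finitely generated group is a quotient of $\pi(\EE)$ by a Borel normal subgroup, but only the finitely presented ones are fundamental groups of Peano continua \cite{cc2006,dv}.

\section{Realization of groups}

\begin{theorem}\label{main}
Let $N$ be an analytic normal subgroup of $\pi(\EE)$ containing every $g_n$. There is a Peano continuum $P\supseteq\EE$ of dimension at most $2$ such that the inclusion induces an isomorphism $\pi(\EE)/N\cong\pi(P)$. Moreover, there is a Borel map sending each loop in $\Omega P$ to a homotopic loop in $\Omega\EE$, so $\sim_P$ is bireducible with the coset equivalence relation of $N$.
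\end{theorem}

Fix $N$ and let $G=\pi(\EE)/N$. The plan is as follows. We write $G$ as a quotient of $\pi(M)$, where $M$ is the Sierpi\'nski carpet. Over $M$ we choose a system of ``segments'' whose triangles are exactly the relations of $G$. We then build a Peano continuum $U$ in which these triangles are null-homotopic and every loop has a normal form made of segments and circles. Finally we attach two cylinders over Peano continua, which identify each normal form with its projection to $M$.

Give $M\subseteq I^2$ a geodesic metric $d$ of diameter at most $1$. Every nonempty open subset of $M$ contains a copy of $\EE$, and every such copy is nowhere dense. So we can choose pairwise disjoint earrings $\EE^m\subseteq M$, $m\geq1$, such that every nonempty open set contains one of them. Label the circles of $\EE^m$ by $g_m,g_{m+1},\dots$. We identify $\EE^1$ with $\EE$ and take its wedge point $x_0$ as the basepoint of $M$.

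\begin{lemma}\label{carpet}
There is a Borel map $\varphi:C(I,M)\to\pi(\EE)$, constant on homotopy classes, such that $\varphi$ and $\Phi(\alpha)=\varphi(\alpha)N$ satisfy the following.

(i) $\Phi(\alpha\beta)=\Phi(\alpha)\Phi(\beta)$, and $\varphi(\alpha)=[\alpha]$ for $\alpha\in\Omega\EE$.

(ii) Given $x,x'\in M$, $w\in\pi(\EE)$ and $\delta>0$, we can find in a Borel way a path $\alpha$ from $x$ to $x'$ with $\Phi(\alpha)=wN$ that stays within $d(x,x')+2\delta$ of $x$.
\end{lemma}
\begin{proof}
(i) A \textit{turn} of a reduced path is a subpath that goes once around a circle of some $\EE^m$, from the wedge point to the wedge point. Distinct turns do not overlap, and each label is on finitely many circles, so the labels of the turns, with signs, form a word. Let $\varphi(\alpha)$ be the class of this word for the reduced representative of $\alpha$. The graph of $\varphi$ is analytic. Cutting a reduced path in two destroys at most one turn, as for the counting quasimorphisms of Brooks \cite{brooks}. Since every $g_n$ is in $N$, Theorem \ref{onedim}(ii) shows that $\Phi$ is multiplicative. The second assertion is clear.

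(ii) Take the first $\EE^m$ within $\delta$ of $x$. Choose, in a Borel way, geodesics $\alpha_1$ from $x$ to its wedge point and $\alpha_2$ from there to $x'$. Between them insert the loop in $\EE^m$ that spells $\varphi(\alpha_1)^{-1}w\varphi(\alpha_2)^{-1}$ with the letters of index less than $m$ deleted.
\end{proof}

Let $V=(\RR^4)^\omega$ and $\Lambda=(\ZZ^4)^\omega$. Write the $k$-th block of $v\in V$ as $v_k=(a_k,z_k)\in\RR^2\times\mathbb C$. Give $\widetilde B=M\times V$ the $\Lambda$-invariant metric
\[
d((x,v),(x',v'))=\max\Big\{d(x,x'),\ \sup_{k\geq0}2^{-k}\min(1,|v_k-v_k'|)\Big\}.
\]
All projections to $M$ are denoted by $\pr$, and we write $\Phi(\gamma)$ for $\Phi(\pr\gamma)$.

\begin{lemma}\label{segments}
There is a Borel assignment to $y,y'\in\widetilde B$ of a path $[y,y']$ from $y$ to $y'$ in $\widetilde B$, called a \textit{segment}, such that up to equivalence:

(i) reverses, $\Lambda$-translates and subpaths of segments are segments;

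(ii) $\diam[y,y']\leq30\,d(y,y')$;

(iii) $\Phi([y,y'])\Phi([y',y''])=\Phi([y,y''])$;

(iv) every $r\in\Omega M$ with $\Phi(r)=1$ is the projection of some $[y_0,y_1][y_1,y_2][y_2,y_0]$.
\end{lemma}
\begin{proof}
Segments will be subarcs of certain curves, which we call \textit{rails}. The coordinates $a_k$ of a point record which rail it is on, and the coordinates $z_k$ keep a rail from coming back close to itself.

A \textit{label} is a tuple $\ell=(n,w,\alpha,\xi)\in\omega\times\pi(\EE)\times C(I,M)\times(\Ba\sqcup\widetilde B^2)$. Fix a Borel injection $\kappa$ from labels to $[0,1)$. For $t\in[0,1)$, say that $y\in\widetilde B$ \textit{carries} $(\ell,t)$ if $a_k\equiv(\kappa(\ell),t)$ modulo $\ZZ^2$ for all large $k$. In that case put
\[
\rk(y)=n,\qquad\psi(y)=w\,\varphi(\alpha\restriction[0,t]).
\]
If $y$ carries nothing, put $\rk(y)=0$ and $\psi(y)=1$. These functions are Borel and $\Lambda$-invariant.

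\textit{Closed rails.} Since $N$ is analytic, there is a continuous map $\xi\mapsto r_\xi$ from $\Ba$ onto $\{r\in\Omega M:\Phi(r)=1\}$. For $\xi\in\Ba$ let $\ell=(0,1,r_\xi,\xi)$, and define a loop $A$ in $\widetilde B$ with $\pr A=r_\xi$ as follows. Let $a_k(t)=(\kappa(\ell),t)$ for $t\leq1-2^{-k-2}$, after which $a_k$ returns linearly to $a_k(0)$. Let $z_k(t)=R_k(e^{2\pi it}-1)$, with $R_k$ to be chosen. For this rail all blocks are called \textit{active}.

\textit{Open rails.} Suppose $y=(x,v)$ lexicographically precedes $y'=(x',v')$, and all real coordinates of $v$ are in $[0,1)$. Let $\delta=d(y,y')$, let $\alpha$ be the path given by Lemma \ref{carpet}(ii) for $x,x',\psi(y)^{-1}\psi(y'),\delta$, and let
\[
\ell=\big(1+\max(\rk(y),\rk(y')),\ \psi(y),\ \alpha,\ (y,y')\big).
\]
Define a path $A$ from $y$ to $y'$ with $\pr A=\alpha$ as follows. Block $k$ is \textit{active} if $2^{-k}\leq\delta$. The inactive blocks move linearly. In an active block, $a_k(t)=(\kappa(\ell),t)$ on $[2^{-k-2},1-2^{-k-2}]$, $a_k$ is linear on the two remaining intervals, and
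\[
z_k(t)=(1-t)z_k+tz_k'+R_k(e^{2\pi it}-1).
\]
Whatever the $R_k$ are, $\diam A\leq6\delta$.

In both cases we let $R_k$, recursively for active $k$, be the least positive integer with the following property.

\begin{itemize}
\item[$(*)$] If $s<t$ and $|z_k(s)-z_k(t)|\leq1$, then either $t-s<1/2$ and $\diam A[s,t]\leq2^{-k}$, or $t-s>1/2$ and both $A[0,s]$ and $A[t,1]$ have diameter at most $2^{-k}$.
\end{itemize}

\noindent The conclusion of $(*)$ depends only on $\pr A$ and the blocks before $k$, since the other blocks contribute at most $2^{-k}$ to distances. For large $R_k$ the hypothesis forces $t-s$ to be close to $0$ or $1$. So $R_k$ exists by uniform continuity, and it is a Borel function of the data.

The rails are the curves just defined together with their $\Lambda$-translates. Any two distinct points are the endpoints of exactly one open rail. The \textit{core} of a closed rail is the whole rail, and that of an open rail is $A((0,1))$. A core point $A(t)$, $t<1$, carries $(\ell,t)$, and $\ell$ determines $A$ up to translation. Hence distinct rails have disjoint cores. The endpoints of an open rail have smaller rank than its core points. Thus open rails are arcs and closed rails are simple closed curves.

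Given $y\neq y'$, there is at most one rail that contains both points and has at least one of them in its core. For if there were two, then one would have $y$ in its core and $y'$ as an endpoint, and the other the reverse, giving $\rk(y)>\rk(y')>\rk(y)$. If there is such a rail, let $[y,y']$ be its subarc from $y$ to $y'$. On a closed rail we take the subarc with the shorter parameter length, and in case of a tie the one of the form $A[s,t]$ with $0\leq s<t<1$. If there is no such rail, let $[y,y']$ be the open rail with endpoints $y,y'$. Let $[y,y]$ be constant. The assignment is Borel, because the rail through a core point can be read off from that point. We now check the four properties.

(i) This holds because a proper subarc of a rail has an endpoint in the core.

(ii) Suppose the segment joins $A(s)$ to $A(t)$ along $A$, where $s<t$, and let $\eta$ be the distance between these points. We may assume $\eta<1$, and choose $k$ with $\eta<2^{-k}\leq2\eta$. Then $|z_k(s)-z_k(t)|<1$. If $A$ is closed, $(*)$ shows that the segment has diameter at most $4\eta$. If $A$ is open and $k$ is inactive, then $\diam A\leq6\delta\leq12\eta$. If $A$ is open and $k$ is active, then by $(*)$ either $\diam A[s,t]\leq2\eta$, or $\delta\leq5\eta$ and so $\diam A\leq30\eta$.

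(iii) On every rail, $\psi(A(t))N=\psi(A(0))N\cdot\Phi(A\restriction[0,t])$. For $t<1$ this follows from the definition of $\psi$, and for $t=1$ from the choice of $r_\xi$ or $\alpha$. Hence $\Phi([y,y'])=\psi(y)^{-1}\psi(y')N$ for all $y,y'$.

(iv) Divide a closed rail over $r$ into thirds.
\end{proof}

Let $B=M\times V/\Lambda$ and $Q=I^2\times V/\Lambda$. These are Peano continua, and $B\subseteq Q$. Following an idea of Eda \cite{eda2021} (see also \cite{ckks}), we attach small circles to $Q$ at a dense subset of $B$. We then attach circles to the circles, and so on.

To be precise, fix dense sequences $(p_i)$ in $B$ and $(\theta_i)$ in $S^1\setminus\{1\}$, and let $s$ range over nonempty finite sequences of pairs $(i,m)\in\omega\times\omega$. Let $T$ be the set of $\tau\in\prod_sS^1$ such that $\{s:\tau_s\neq1\}$ is a chain, and $\tau_{s^\frown(i,m)}\neq1$ implies $\tau_s=\theta_i$. Let $o\in T$ have all coordinates $1$, and put
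\[
U=\{(y,\tau)\in Q\times T:\ \tau_{\langle(i,m)\rangle}\neq1\text{ implies }y=p_i\},\qquad U_0=U\cap(B\times T).
\]
We identify $Q$ with $Q\times\{o\}$ and take $u_0=(x_0,0)\in B$ as the basepoint. There is one circle for each $s$, the circles form a null family, and their attaching points are dense in $U_0$. Each of $T,U,U_0$ is an inverse limit, with monotone bonding maps, of spaces with finitely many circles attached. So they are Peano continua, and $T$ is one-dimensional.

Replacing each entry $(i,m)$ of each index by $(i,2m)$ defines an embedding $\sigma:U\to U$. It fixes $Q$, and $\pr\sigma=\pr$ on $U_0$. Call a circle \textit{spare} if $m$ is odd in the last entry of its index and even in all the others. At the image under $\sigma$ of any attaching point there are infinitely many spare circles, which meet $\sigma(U)$ only in that point.

Define $\widetilde Q,\widetilde U,\widetilde U_0$ by pulling back along $V\to V/\Lambda$. Paths and homotopies in $U$ lift to $\widetilde U$, uniquely once a starting point is chosen, and $\widetilde Q=I^2\times V$ is convex. Fix lifts $\tilde p_i$ of the $p_i$. A point of $\widetilde U\setminus\widetilde Q$ has the form $(\tilde p_i+\nu,\tau)$, where $\nu\in\Lambda$ and $i$ is determined by $\tau$. Let $\overline\Lambda=((\ZZ\cup\{\infty\})^4)^\omega$, and define
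\[
\chi:\widetilde U\to(T\times\overline\Lambda)/(\{o\}\times\overline\Lambda)
\]
by sending this point to $(\tau,\nu)$, and $\widetilde Q$ to the collapsed point. The target is a one-dimensional compact metric space on which $\Lambda$ acts. The map $\chi$ is continuous, equivariant, and injective outside $\widetilde Q$.

\begin{definition}
A path $\gamma$ in $\widetilde U_0$ is \textit{normal} if $\chi\gamma$ is reduced and every subpath of $\gamma$ contained in $\widetilde B$ is a segment. A path in $U_0$ is normal if its lifts are.
\end{definition}

Subpaths, reverses and $\sigma$-images of normal paths are normal. The set of normal paths is analytic. Indeed, the first condition is Borel by Theorem \ref{onedim}(iii), the maximal intervals mapped into $\widetilde B$ can be enumerated in a Borel way, and equivalence of paths is analytic.

\begin{lemma}\label{normal}
(i) Every path $\gamma$ in $U$ with endpoints in $U_0$ is homotopic in $U$ to a normal path $\gamma^*$, unique up to equivalence. The image of $\gamma^*$ lies in $\im(\gamma)\cup B$, and its diameter tends to $0$ with that of $\gamma$.

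(ii) $\Psi(\gamma)=\Phi(\gamma^*)$ satisfies $\Psi(\alpha\beta)=\Psi(\alpha)\Psi(\beta)$ and $\Psi(\sigma\gamma)=\Psi(\gamma)$.
\end{lemma}
\begin{proof}
We work with lifts.

(i) By Lemma \ref{reduction} with $L=\widetilde Q$ and $e$ the identity, we may assume $\chi\gamma$ is reduced. An endpoint of a maximal subpath in $\widetilde Q$ is either an endpoint of $\gamma$ or a limit of points outside $\widetilde Q$, so it lies in $\widetilde B$. Replace each such subpath by the segment with the same endpoints. By Lemma \ref{segments}(ii) the straight-line homotopies form a null family. The result is normal and has the stated properties.

Suppose $\gamma,\gamma'$ are normal and homotopic. If $\chi\gamma$ is constant they are clearly equivalent. Otherwise, by Theorem \ref{onedim}(i), $\chi\gamma=\beta h$ and $\chi\gamma'=\beta h'$, where $h,h'$ are non-decreasing surjections and $\beta$ is constant on no interval. For a dense set of $t$, the point $\beta(t)$ has a single $\chi$-preimage, which is then the value of $\gamma$ on $h^{-1}(t)$ and of $\gamma'$ on $h'^{-1}(t)$. By continuity, for every $t$ the subpaths $\gamma\restriction h^{-1}(t)$ and $\gamma'\restriction h'^{-1}(t)$ have the same endpoints. They are therefore the same constant or the same segment, and $\gamma,\gamma'$ are equivalent.

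(ii) Let $\alpha,\beta$ be normal. By Theorem \ref{onedim}(ii), write $\alpha=\alpha'\delta$ and $\beta=\delta'\beta'$, where $\chi\delta'$ is the reverse of $\chi\delta$ and $(\chi\alpha')(\chi\beta')$ is reduced. Take $\delta,\delta'$ as short as possible for this decomposition of $\chi\alpha,\chi\beta$. The continuity argument above then gives $\delta'=\bar\delta$. Since $\Phi$ is multiplicative, it suffices to consider $\alpha'\beta'$.

If $\alpha'(1)\notin\widetilde B$, this path is normal. Otherwise write $\alpha'=\alpha''[y,y']$ and $\beta'=[y',y'']\beta''$ with both segments maximal. The normal form of $\alpha'\beta'$ is $\alpha''[y,y'']\beta''$, and Lemma \ref{segments}(iii) applies. Finally, $(\sigma\gamma)^*=\sigma\gamma^*$ has the same projection to $M$ as $\gamma^*$.
\end{proof}

We would like to impose the relations $\gamma=\pr\gamma$ for all normal loops $\gamma$. A Peano continuum that parametrizes these loops will also contain paths that jump from one of them to another infinitely often. We mark every jump with spare circles, so that such paths remain normal.

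\begin{lemma}\label{relations}
There are a pointed Peano continuum $Y$ and a pointed map $e:Y\to U_0$ such that:

(i) for every normal $\gamma\in\Omega U_0$, the loop $\sigma\gamma$ is equivalent to $ec$ for some $c\in\Omega Y$;

(ii) $\Psi(ec)=\Phi(ec)$ for every $c\in\Omega Y$.
\end{lemma}
\begin{proof}
View $\Ba$ as a subset of $\Ca$ with countable complement. Take a continuous map $\xi\mapsto\gamma_\xi$ from $\Ba$ onto the analytic set of loops $\sigma\gamma$ in (i), and reparametrize these loops to be constant on the outer thirds of $I$. Let $Z$ be the closure of $\{(\xi,t,\gamma_\xi(t)):\xi\in\Ba,\ t\in I\}$ in $\Ca\times I\times\sigma(U_0)$. Taking the closure adds no point with $\xi\in\Ba$.

Apply Lemma \ref{sine} to the nonempty sets $Z\cap(\{\xi\}\times I\times\overline W)$, where $\xi\in\Ca\setminus\Ba$ and $W$ ranges over a countable base of $\sigma(U_0)$. In the resulting space collapse all points with $t\in\{0,1\}$ to a basepoint $y_*$. Call the quotient $Y_0$, and let $e:Y_0\to\sigma(U_0)$ be the third coordinate. The two open sets
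\[
O_1=\{t<1/3\}\cup\{t>2/3\},\qquad O_2=Y_0\setminus\{y_*\}
\]
cover $Y_0$. On $O_1$ the map $e$ is constant. Along a path in $O_2$ the coordinate $\xi$ is constant. If $\xi\in\Ba$, the path lies in an open arc on which $e$ is $\gamma_\xi$. If $\xi\notin\Ba$, then $e$ is constant along the path by Lemma \ref{sine}.

Enlarge $Y_0$ to a compact space $L$ by a sequence of isolated points whose set of accumulation points is $Y_0$. Extend $e$ continuously, sending the new points to $\sigma$-images of attaching points. By Lemma \ref{arcs}, we obtain a Peano continuum $Y$ by adding arcs $\rho_j$ between the new points. Divide $\rho_j$ into three parts and let $e$ map it to
\[
S_j\,\nu_j\,S_j'.
\]
Here $\nu_j$ is a normal path in $\sigma(U_0)$ joining the images of the endpoints of $\rho_j$, and $S_j,S_j'$ go once around spare circles attached at these two images. No spare circle is used twice. Since $\sigma(U_0)$ is a Peano continuum, Lemma \ref{normal}(i) allows us to make the family $(\nu_j)$ null. Then $e$ is continuous. This finishes the construction, and (i) is clear.

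For (ii), cut the given loop into finitely many paths with endpoints in $Y_0$, each of which meets $Y_0$ only inside $O_1$ or only inside $O_2$. Since $\Phi$ and $\Psi$ are multiplicative, it suffices to treat one such path $c$. For every loop $\ell$ in $L\cap\im(c)$, the loop $e\ell$ is null-homotopic in its own image. So by Lemma \ref{reduction} we may assume that the image of $c$ in the earring $Y/L$ is reduced. We may also assume that $c$ is monotone on each interval that it maps into one of the open arcs over $\xi\in\Ba$. These changes preserve the homotopy class of $ec$ in $U_0$, and hence both sides of (ii). We finish by showing that $ec$ is now normal.

Suppose first that on some interval $ec$ avoids the spare circles, apart from their attaching points. There $c$ stays in $Y_0$, or at an isolated point of $L$, or in the middle part of one $\rho_j$. In each case this subpath of $ec$ is normal. In particular, every subpath of $ec$ in $B$ lifts to a segment.

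Now suppose that on some interval the $\chi$-image of a lift of $ec$ is a null-homotopic loop. Keeping only the coordinates of the circles $S_j$ maps the target of $\chi$ to an earring. The image of $ec$ in this earring is equivalent to the image of $c$ in $Y/L$, so it is reduced, and hence constant on our interval. The same holds for the circles $S_j'$. Thus on this interval either $ec$ is constant, or it is normal by the previous paragraph. In both cases the loop is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the disjoint union of $M$ and $U$. Attach $Y\times I$ by $\pr e:Y\to M$ at one end and by $e:Y\to U$ at the other. Attach $U\times I$ to $U$ by the identity at one end and by $\sigma$ at the other. Finally attach a disk along the loop $\{u_0\}\times I$. The result $P$ is a Peano continuum containing $\EE\subseteq M$. By the Seifert--van Kampen theorem, applied to the open cylinders and the open disk, $\pi(P)$ is the quotient of $\pi(M)*\pi(U)$ by the relations
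\[
[\gamma]=[\sigma\gamma]\quad(\gamma\in\Omega U),\qquad[ec]=[\pr ec]\quad(c\in\Omega Y).
\]
By Lemmas \ref{normal}(ii) and \ref{relations}(ii), $\Phi$ and $\Psi$ together induce a homomorphism $\pi(P)\to G$. On $\pi(\EE)$ it is the quotient map, by Lemma \ref{carpet}(i). To see that it is an isomorphism, it suffices to show that:

(1) every normal $\gamma\in\Omega U_0$ satisfies $[\gamma]=[\pr\gamma]$ in $\pi(P)$, so that $\pi(M)$ maps onto $\pi(P)$;

(2) if $r\in\Omega M$ and $\Phi(r)=1$, then $r$ is null-homotopic in $P$.

(1) By Lemma \ref{relations}(i), $[\gamma]=[\sigma\gamma]=[\pr\sigma\gamma]=[\pr\gamma]$.

(2) Take a triangle over $r$ as in Lemma \ref{segments}(iv), and use the same notation for its image in $B$. For $i=0,1,2$ choose a path $\beta_i$ from $u_0$ to $y_i$ that consists of an infinite alternating sequence of segments and circles attached to $B$, converging to $y_i$. Use no circle twice in these three paths. Then the loops $\gamma_i=\beta_i[y_i,y_{i+1}]\bar\beta_{i+1}$, with indices modulo $3$, are normal. The triangle is a loop in the convex set $\widetilde Q$, so $\gamma_0\gamma_1\gamma_2$ is null-homotopic in $U$. By (1), $\pr(\gamma_0\gamma_1\gamma_2)$ is null-homotopic in $P$, and its class is a conjugate of $[r]$.

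The usual proof of the Seifert--van Kampen theorem rewrites a loop in $P$ as a finite product of loops $\alpha$ in $M$ and $\gamma$ in $U$. This is a Borel procedure if we use the first dyadic subdivision that works, and initial parts of fixed space-filling curves as connecting paths. Replace each $\alpha$ by $\varphi(\alpha)$ and each $\gamma$ by $\varphi(\pr\gamma^*)$. The latter function has analytic graph, so we obtain the desired Borel map $\Omega P\to\Omega\EE$.

It remains to lower the dimension. Dranishnikov \cite{dran} constructed a map $D$ from the two-dimensional Menger compactum onto the Hilbert cube that is $1$-soft and polyhedrally $2$-soft. That is, if $(A,A_0)$ is a compact metric pair with $\dim A\leq1$, or a finite polyhedral pair with $\dim A\leq2$, then for every map from $A$ to the Hilbert cube, every lift over $A_0$ extends to a lift over $A$. Embed $P$ in the Hilbert cube and let $P'=D^{-1}(P)$. Peano continua are exactly the compact metric absolute extensors for one-dimensional compacta, so $P'$ is a Peano continuum. The inclusion of $\EE$ lifts to an embedding into $P'$, and lifting loops and disks shows that $D$ induces an isomorphism $\pi(P')\cong\pi(P)$. So we may replace $P$ by $P'$.
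\end{proof}

\begin{corollary}\label{characterization}
For a group $G$ the following are equivalent.

(i) $G$ is isomorphic to the small loop group of a pointed Polish space.

(ii) $G\cong\pi(\EE)/N$ for an analytic normal subgroup $N$ containing every $g_n$.

(iii) $G\cong\pi(P)=\pi^s(P)$ for a pointed Peano continuum $P$ of dimension at most $2$.
\end{corollary}
\begin{proof}
Proposition \ref{small} gives (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(i) is trivial. Theorem \ref{main} gives (ii)$\Rightarrow$(iii), since deleting finitely many letters makes a loop in $\EE$ as small as we like.
\end{proof}

\section{Realization of equivalence relations}

We now prove the converse of Proposition \ref{necessary}. This time we do not remove the loops created by adding arcs. Instead we arrange that they do not raise the complexity.

\begin{theorem}\label{free}
For an analytic equivalence relation $E$ on $\Ca$ the following are equivalent.

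(i) $F(E)$ is bireducible with $\sim_P$ for some Peano continuum $P$.

(ii) $F(E)$ is bireducible with $\sim_P$ for some Peano continuum $P\subseteq\RR^4$.

(iii) $E$ has countably many or perfectly many classes.
\end{theorem}

The starting point is a variant of Becker's theorem on path-components \cite[Theorem 4.1]{becker} in which the space has no small simple closed curves.

\begin{lemma}\label{suspension}
For every analytic equivalence relation $E$ on $\Ca$ there is a path-connected compact $L\subseteq\RR^4$ of dimension $2$ with the following properties.

(i) $F(E)\leq_B{\sim_L}$.

(ii) There is a Borel map from paths in $L$ to finite words over $\Ca\sqcup\Ca$ such that the induced map $\vartheta$ to the free group $\mathbb F$ on the classes of $E\sqcup\id$ is multiplicative, homotopy invariant, and injective on each $\pi(L,z)$.

(iii) All sufficiently small loops in $L$ bound disks, whose diameters tend to $0$ with those of the loops.

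(iv) There is a Borel choice of paths $\mu(z,z')$ in $L$ from $z$ to $z'$, such that $\diam\mu(\eta(0),\eta(1))$ tends to $0$ with the diameter of the path $\eta$ in $L$.
\end{lemma}
\begin{proof}
Write $E$ as the projection of a set $\bigcap_jO_j$, where the $O_j$ are proper open subsets of $\Ca^3$. Let $Z$ be the compact graph obtained from $\Ca\sqcup(\Ca^3\times I)$ by identifying $((x,y,b),0)$ with $x$ and $((x,y,b),1)$ with $y$. Choose $1/3<t_0<t_1<\dots<2/3$, and apply Lemma \ref{sine} to the disjoint sets $Z_j=(\Ca^3\setminus O_j)\times\{t_j\}$. Let $K$ be the resulting space together with an isolated point $*$.

A path in $K\setminus\{*\}$ either stays in the interval lying over one point of some $Z_j$, or is the lift of a path in $Z\setminus\bigcup_jZ_j$. A path in $Z$ that avoids the midpoints of edges stays in the star of one vertex, because $\Ca$ is totally disconnected. The unbroken edges are those indexed by $\bigcap_jO_j$. Hence two vertices are in the same path-component of $K$ if and only if they are $E$-related. The path-components without vertices are $\{*\}$, the intervals over points of the $Z_j$, and the parts of edges between consecutive breaks. So the path-connectedness relation of $K$ is Borel reducible to $E\sqcup\id$. Moreover, small Peano subcontinua of $K$ lie in a star or in an interval, so they are dendrites. In particular, for some $\varepsilon_0>0$ any two points are joined by at most one arc of diameter less than $\varepsilon_0$. This arc can be found in a Borel way from the description just given.

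If only finitely many of the coordinates $h_j$ are kept, the resulting space is one-dimensional by the countable sum theorem. Passing to the inverse limit, $\dim K=1$. So $K$ embeds in $\RR^3$, and its suspension $L$ embeds in $\RR^4$.

By the Seifert--van Kampen theorem for groupoids, $L$ has the fundamental group of the graph with two vertices and one edge for each path-component of $K$. Explicitly, let $\epsilon(z)$ be $1$ if $z$ is above the equator and $0$ otherwise. A path that avoids the equator has $\vartheta=1$. A path from $z$ to $z'$ that avoids the poles has $\vartheta=k^{\epsilon(z')-\epsilon(z)}$, where $k$ is the generator corresponding to its path-component in $K$. Any path is a finite concatenation of paths of these two kinds. This gives (ii). For (i), send $x\in\Ca$ to the loop that goes up the meridian of $x$ and down that of $*$.

Property (iii) holds near the poles by coning, and elsewhere because small loops in $K$ contract in their own images. For (iv), suppose that $z,z'$ are not poles and that their $K$-coordinates are equal or joined by an arc of diameter less than $\varepsilon_0$. Then let $\mu(z,z')$ follow this arc while changing the height linearly. In all other cases go along meridians through a pole nearest to $z$.
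\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
By Proposition \ref{necessary} we only need (iii)$\Rightarrow$(ii). If $E$ has countably many classes, then $F(E)$ has countably infinitely many classes, all Borel, and we can take $P=S^1$. So assume $\id\leq_BE$. Take $L$ from Lemma \ref{suspension}, with basepoint $x_0$, and obtain a Peano continuum $P\subseteq\RR^4$ from it by adding arcs. Let $q:P\to P/L=\EE$ be the quotient map. We construct a complete invariant for loops in $P$.

Let $\widetilde\EE$ be the generalized universal cover of $\EE$ \cite{fz}. Its points are the homotopy classes of paths starting at the wedge point, and it is a topological $\RR$-tree with root $1\in\pi(\EE)\subseteq\widetilde\EE$. Maps from $I$ and $I^2$ lift uniquely, and a path is reduced exactly when its lift runs monotonically along an arc or is constant. The points outside $\pi(\EE)$ are dense in every arc, and each of them determines a point of $P\setminus L$. For a map $f$ from $I$ or $I^2$ to $P$ that sends the origin to $x_0$, let $\hat f$ be the lift of $qf$ that sends the origin to the root.

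We use the following observation. Suppose two paths in $P$ have lifts that start at $h\in\pi(\EE)$ and afterwards stay in the same component of $\widetilde\EE\setminus\{h\}$. Then the two paths have the same initial point. Indeed, arbitrarily short initial parts of the lifts share an arc, so arbitrarily short initial parts of the paths meet.

For $h\in\pi(\EE)\cap\im(\hat f)$ we can therefore define a map $f_h$ into $L$, with the same domain as $f$, as follows. Given $p$, travel from $p$ along any path until first reaching $\hat f^{-1}(h)$, and let $f_h(p)$ be the value of $f$ there. Using straight lines we see that $f_h$ has the same modulus of continuity as $f$. It is constant on every interval or square whose lift misses $h$. Its value $z_h$ at the origin depends only on $h$.

\begin{claim}\label{null}
The maps $f_h$ form a null family.
\end{claim}
\begin{proof}
Divide the domain into finitely many intervals or squares whose $f$-images have diameter less than $\varepsilon/3$. If $\diam f_h>\varepsilon$, then $h\in\hat f(A)\cap\hat f(A')$ for two of these pieces with $f(A)\cap f(A')=\emptyset$. The set $\hat f(A)\cap\hat f(A')$ is arcwise connected and contained in $\pi(\EE)$, so it is a single point.
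\end{proof}

Take a copy $\mathbb F_h$ of $\mathbb F$ for each $h\in\pi(\EE)$. When $z_h$ is defined, put
\[
\vartheta_h(\eta)=\vartheta\big(\mu(z_h,\eta(0))\ \eta\ \overline{\mu(z_h,\eta(1))}\big)\in\mathbb F_h
\]
for paths $\eta$ in $L$. By Claim \ref{null} and Lemma \ref{suspension}(iii)--(iv), there is a finite set $H$ such that $\vartheta_h$ vanishes on all paths in $\im(f_h)$ whenever $h\notin H$. If $f$ is a path, divide $I$ into intervals $J_1,\dots,J_n$ such that each $\hat f(J_i)$ contains at most one point $h_i$ of $H$, and let
\[
\Theta(f)=\prod_i\vartheta_{h_i}(f_{h_i}\restriction J_i)\ \in\ \mathop{\ast}_{h}\mathbb F_h,
\]
omitting those $i$ for which there is no $h_i$. Enlarging $H$ or refining the partition does not change the product.

A word representing $\Theta(f)$ can be computed in a Borel way. Indeed, the relation $\hat f(s)=h$ is Borel and has compact sections in $s$. So for fixed $\varepsilon>0$ the relation $\diam f_h\geq\varepsilon$ is Borel \cite[18.18]{kechris}, and its finite sections can be enumerated by the Lusin--Novikov theorem. For a suitable $\varepsilon$, independent of $f$, they serve as $H$. We then use the first dyadic partition that works.

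\begin{claim}\label{complete}
Two loops $f,f'\in\Omega P$ are homotopic if and only if $\hat f(1)=\hat f'(1)$ and $\Theta(f)=\Theta(f')$.
\end{claim}
\begin{proof}
Given a homotopy, choose $H$ for it and divide $I^2$ into squares, each of whose lifts contains at most one point $h$ of $H$. The product around such a square is $\vartheta_h$ of a null-homotopic loop in $L$, so it is trivial. This proves the forward direction.

For the converse, define for $s\in I$ a path $\lambda_s$ from $x_0$ to $f(s)$. Its lift runs monotonically along the arc from the root to $\hat f(s)$, and while the lift is at $h\in\pi(\EE)$ the path follows $\mu(z_h,f_h(s))$. To see that such a path exists, assign to each point of the arc the value of $f$ at the first visit of $\hat f$ to that point. This function has one-sided limits, its only discontinuities are jumps from $z_h$ to $f_h(s)$, and the paths we insert form a null family. The path $\lambda_s$ depends only on $\hat f(s)$ and $f(s)$. Its initial part $\lambda^h$ up to the arrival at $h$ depends only on $h$.

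Let $\iota$ be the homomorphism from the free product of the groups $\vartheta(\pi(L,z_h))\leq\mathbb F_h$ to $\pi(P)$ that sends $\vartheta(\ell)\in\mathbb F_h$ to $[\lambda^h\ell\,\overline{\lambda^h}]$. It suffices to prove that
\[
[f]=\iota(\Theta(f))\,[\lambda_1].
\]
Both sides are homotopy invariant. By Lemma \ref{reduction}, applied to short subpaths, we may assume that $qf$ is a finite concatenation of reduced paths. Then $I$ can be divided into finitely many intervals $[s,s']$ of two kinds.

On an interval of the first kind, $\hat f$ is constantly some $h\in H$. By definition the class of $\lambda_s(f\restriction[s,s'])\bar\lambda_{s'}$ is then $\iota(\vartheta_h(f\restriction[s,s']))$.

On an interval of the second kind, $\hat f$ moves monotonically away from the root, or toward it, and is at each $h\in H$ for at most an instant. So $\vartheta_h(f_h\restriction[s,s'])=1$ for all $h$. By symmetry assume that $\hat f$ moves away from the root. The lifts of $\lambda_s(f\restriction[s,s'])$ and $\lambda_{s'}$ run monotonically along the same arc, and at each $h$ the two paths follow homotopic paths in $L$. By Lemma \ref{suspension}(iii) these homotopies can be chosen to form a null family. So $\lambda_s(f\restriction[s,s'])\bar\lambda_{s'}$ is null-homotopic.

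Multiplying over all the intervals gives the formula.
\end{proof}

For a loop $f$ in $L$ we have $\Theta(f)=\vartheta(f)$. Hence $\pi(L)\to\pi(P)$ is injective, and $F(E)\leq_B{\sim_P}$.

In the other direction, $\Theta(f)$ lies in the free group on the classes of a relation reducible to $\id\times(E\sqcup\id)$. Regard $\hat f(1)$ as one of a further set of free generators, and multiply it by $\Theta(f)$. By Claim \ref{complete} this gives
\[
{\sim_P}\ \leq_B\ F\big(\id\sqcup(\id\times(E\sqcup\id))\big)\ \leq_B\ F(\id\times E)\ \leq_B\ F(E\times E).
\]
Finally, in any free group the elements $yx^2y^{-1}$, where $(x,y)$ ranges over all pairs of generators, are free. To see this, attach to a base vertex a $2$-cycle labelled $y$ for each $y$, and attach to its other vertex a $2$-cycle labelled $x$ for each $x\neq y$. This graph is immersed in the wedge of circles, and the given elements are a basis of its fundamental group. So $(x,y)\mapsto yx^2y^{-1}$ induces a reduction of $F(E\times E)$ to $F(E)$.
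\end{proof}

\section{Examples}

Wu \cite{wu} realized $E_0$, $E_1$, $E_\infty$ and the universal analytic equivalence relation by compact spaces. All of these, and many more, are realized by Peano continua.

\begin{corollary}
Each of the following is bireducible with $\sim_P$ for a Peano continuum $P\subseteq\RR^4$.

(i) Any Borel equivalence relation $E$ with at least two classes such that $E\times E\leq_BE$.

(ii) The universal analytic equivalence relation.

(iii) Some non-smooth equivalence relation to which $E_0$ is not Borel reducible.
\end{corollary}
\begin{proof}
(i) Theorem \ref{free} applies by Silver's theorem. Since $E$ is Borel, words can be reduced modulo $E$ in a Borel way, so $F(E)\leq_B\bigsqcup_n(E\times\id_2)^n$ as in \cite{wu}. The hypothesis implies that $E$ has infinitely many classes, and then that this disjoint union reduces to $E$.

(ii) Here $F(E)\leq_BE$ by universality.

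(iii) Let $E=\id\sqcup\id_{\omega_1}$, where $\id_{\omega_1}$ identifies two countable linear orders if they are isomorphic or both ill-founded. Theorem \ref{free} applies, and $F(E)$ is not Borel. Given a Borel map from $\Ca$ to words, the boundedness theorem yields a comeager Borel set on which the letters meet only countably many $\id_{\omega_1}$-classes. On this set the pullback of $F(E)$ is smooth, so it is not $E_0$.
\end{proof}

Thus Shelah's dichotomy has no Glimm--Effros analogue for Peano continua. We turn to consequences of Theorem \ref{main}.

\begin{corollary}\label{products}
Let $G_n$ be finitely generated groups, and let $N$ be an analytic normal subgroup of $\prod_nG_n$ containing $\bigoplus_nG_n$. There is a Peano continuum $P$ with $\pi(P)\cong(\prod_nG_n)/N$, such that $\sim_P$ is bireducible with the coset equivalence relation of $N$.
\end{corollary}
\begin{proof}
Divide the circles of $\EE$ into finite blocks, and let the $n$-th block correspond to generators of $G_n$. This defines a Borel homomorphism from $\pi(\EE)$ onto $\prod_nG_n$. Words of order type at most $\omega$ give a Borel right inverse. Apply Theorem \ref{main} to the preimage of $N$.
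\end{proof}

Examples are the quotient of $\ZZ^\omega$ by the bounded sequences, and the reduced product of the $G_n$ over any analytic ideal containing the ideal $\mathrm{Fin}$ of finite sets. The next corollary shows that two Peano continua can have isomorphic fundamental groups while their homotopy relations are far apart.

\begin{corollary}
There is a Peano continuum $P$ such that $\sim_P$ is a universal analytic equivalence relation and $\pi(P)$ is abstractly isomorphic to $(\ZZ/2)^\omega=\pi((\RR P^2)^\omega)$.
\end{corollary}
\begin{proof}
Let $E$ be universal, and for $x\in\Ca$ let $A_x$ be the set of its initial segments. In the group of sets of finite binary strings under symmetric difference, let $N$ be generated by the finite sets and the sets $A_x\triangle A_y$ with $xEy$. The $A_x$ are linearly independent modulo finite sets, so $x\mapsto A_x$ reduces $E$ to the coset relation of $N$. The quotient is a vector space over $\ZZ/2$ of size continuum. Now apply Corollary \ref{products}.
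\end{proof}

Corson's isomorphism \cite{corson} is built by a transfinite induction of length continuum. In general even the axiom of choice does not settle such questions. Below, $\mathsf{OCA}$ is Todor\v cevi\'c's open coloring axiom and $\mathsf{MA}$ is Martin's axiom.

\begin{corollary}
There are two Peano continua, constructed in $\mathsf{ZFC}$, whose fundamental groups are isomorphic under $\mathsf{CH}$ and non-isomorphic under $\mathsf{OCA}+\mathsf{MA}$.
\end{corollary}
\begin{proof}
Let $S$ be the alternating group $A_5$ and let $\mathcal I=\{A\subseteq\omega:\sum_{n\in A}1/(n+1)<\infty\}$. By Corollary \ref{products}, the reduced powers $S^\omega/\mathrm{Fin}$ and $S^\omega/\mathcal I$ are fundamental groups of Peano continua.

For any ideal $\mathcal J$, the group $S^\omega/\mathcal J$ is the Boolean power of $S$ by $\mathcal P(\omega)/\mathcal J$, so the algebra determines the group. Conversely, since $S$ is finite, simple and non-abelian, the normal closure of an element consists of all elements whose support is contained in its support modulo $\mathcal J$. These normal closures, ordered by inclusion, recover the algebra. Finally, $\mathcal P(\omega)/\mathrm{Fin}$ and $\mathcal P(\omega)/\mathcal I$ are isomorphic under $\mathsf{CH}$ \cite{jk} and non-isomorphic under $\mathsf{OCA}+\mathsf{MA}$ \cite[Chapter 3]{farah}.
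\end{proof}

Among Peano continua, the semi-locally simply connected ones realize exactly the finitely presented groups. Corollary \ref{characterization} treats the opposite extreme, where all loops are small. We do not know a common generalization.

\begin{question}
For which analytic normal subgroups $N$ of $\pi(\EE)$, not necessarily containing the $g_n$, is $\pi(\EE)/N$ the fundamental group of a Peano continuum?
\end{question}

\end{document}
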